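\documentclass[11pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calb}{\mathcal{B}}
\newcommand{\calg}{\mathcal{G}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\vep}{\varepsilon}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\halmos}{\quad\hfill\mbox{$\Box$}}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}

\begin{document}

\title{An elementary construction of transition densities\\ for stochastic Hodgkin-Huxley models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
H\"opfner, L\"ocherbach and Thieullen proved that a Hodgkin-Huxley neuron with noisy periodic input has continuous transition densities on a region where the weak H\"ormander condition holds. We give a short self-contained proof of this theorem and of its general version for time inhomogeneous equations with scalar noise. We split off a small independent part of the Brownian motion and condition on the rest. This reduces the decay of the Fourier transform to integration by parts in one real variable. Neither Malliavin calculus nor a hypoellipticity theorem is needed. The densities obtained are smooth in the end point and jointly continuous in the starting point and the end point.
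\end{abstract}

\section{Introduction}

This paper is concerned with the stochastic Hodgkin-Huxley model of H\"opfner, L\"ocherbach and Thieullen 2012, quoted below as HLT. The model is a five dimensional diffusion with a single source of noise. Its drift depends on time, its coefficients are not globally Lipschitz, and the weak H\"ormander condition is checked only on a part of the state space. The main theorem of HLT (their Theorem 2, deduced from their general Theorem 4) says that on this part the transition probabilities have continuous densities, which are lower semi-continuous in the starting point.

HLT estimate a localized Fourier transform, following De Marco 2011. The decisive bound comes from Malliavin's integration by parts formula and from a time dependent version of the estimates of Kusuoka and Stroock 1985 on the inverse covariance matrix. Semi-continuity requires a second approximation argument. The later versions, H\"opfner, L\"ocherbach and Thieullen 2014 and 2015, build on this scheme; the second of them also states smoothness in the end point. Another way to smooth densities is to apply the hypoellipticity theorem of H\"ormander 1967 to Kolmogorov's equations, as in Ichihara and Kunita 1974. All the difficulty then lies in that theorem. Its simplest probabilistic proofs known to us (Norris 1986, Komatsu and Takeuchi 2001, Hairer 2011) need derivatives of all orders of the solution on Wiener space, inverse moments of the covariance matrix, and moment bounds for the weights produced by repeated integration by parts. They would also have to be localized before they apply to the present model.

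Our aim is a proof which needs none of these tools. To estimate the Fourier transform at frequency $\lambda$, we write the driving Brownian motion as
$$
w+\vep B,\qquad \vep=|\lambda|^{-1/2},
$$
where $B$ is a Brownian motion independent of $w$, and we condition on $w$. At the scale $\vep$ the nonlinear part of the phase is just a smooth amplitude. So it is enough to find \emph{one} direction in path space along which the phase moves, and to integrate by parts on the real line (Lemma \ref{lem:gauss}). Since $w$ is frozen, this direction may depend on $w$ in any way: it is never differentiated, and no matrix is inverted. Its existence is a deterministic consequence of Taylor's formula (Lemma \ref{lem:dir}). From stochastic calculus we use only It\^o's formula, the Burkholder-Davis-Gundy inequality, and existence and uniqueness for Lipschitz equations.

Several ingredients are borrowed. Working on a final time window whose length depends on the frequency is the method of Fournier and Printems 2010, De Marco 2011 and HLT. The reduction to an ordinary differential equation is due to Doss 1977 and Sussmann 1978; this is where we need the noise to be scalar. Passing from one bracket to the next is the scheme of Norris 1986. Doing so pathwise, on one set of irregular paths, is an idea of Hairer and Mattingly 2011 and of Hairer and Pillai 2013, which is the work closest to Lemma \ref{lem:dir}. Our typical paths are a variant of their H\"older rough paths, and case (ii) in the proof of that lemma is the argument of their Proposition 1. The splitting $w+\vep B$ is the one in Mehler's formula, and Lemma \ref{lem:gauss} is a form of non-stationary phase. What we contribute is the use of this splitting in place of Malliavin's criterion, and the resulting short proof.

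The plan is the following. Section \ref{sec:main} describes the model and states the results, numbered as in HLT. Section \ref{sec:dens} proves the general density theorem and deduces the main theorem from it. The brackets of the model are computed in Section \ref{sec:th1}. Section \ref{sec:th3}, which the density theorem does not use, gives a direct proof of the support property found by HLT. Two routine estimates are proved in the appendix.

\section{The stochastic Hodgkin-Huxley system. Main results.}\label{sec:main}

\subsection{The model}

The neuron is described by its membrane potential $v\in\R$ and by three gating variables $n,m,h\in(0,1)$. Put
\begin{align*}
F(v,n,m,h)&=36\,n^4(v+12)+120\,m^3h\,(v-120)+0.3\,(v-10.6),\\
G_n(v,n)&=\alpha_n(v)(1-n)-\beta_n(v)\,n,
\end{align*}
and define $G_m(v,m)$, $G_h(v,h)$ in the same way. Of the Hodgkin-Huxley rates $\alpha_n,\beta_n,\dots,\beta_h$ we use only that they are positive and smooth on $\R$. Let $S$ be a smooth signal, $\tau,\gamma>0$, and let $q$ be a smooth, strictly positive function on an open interval $U$. With $\varrho=\gamma\sqrt\tau\,q$ and a real Brownian motion $W$, the system reads
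\begin{equation}\tag{$\xi$HH}
\left\{
\begin{aligned}
dV_t&=d\xi_t-F(V_t,n_t,m_t,h_t)\,dt,\\
dn_t&=G_n(V_t,n_t)\,dt,\qquad dm_t=G_m(V_t,m_t)\,dt,\qquad dh_t=G_h(V_t,h_t)\,dt,\\
d\xi_t&=\tau\,(S(t)-\xi_t)\,dt+\varrho(\xi_t)\,dW_t .
\end{aligned}\right.
\end{equation}
As in HLT, the last equation is assumed to have strong solutions which stay in $U$. This covers their inputs of Ornstein-Uhlenbeck and Cox-Ingersoll-Ross type. Periodicity of $S$ and recurrence of $\xi$ will play no role. The state space is $E_5=\R\times(0,1)^3\times U$, with points $x=(v,n,m,h,\zeta)$, and $P_{s_1,s_2}(x,\cdot)$ denotes the transition probabilities.

\subsection{Existence of densities}

On $\R\times(0,1)^3$ consider the determinant
$$
D=\det\begin{pmatrix}
\partial_v^2G_n&\partial_v^3G_n&\partial_v^4G_n\\
\partial_v^2G_m&\partial_v^3G_m&\partial_v^4G_m\\
\partial_v^2G_h&\partial_v^3G_h&\partial_v^4G_h
\end{pmatrix}
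$$
and the open set $\calo=\{D\neq0\}$. Both are those of HLT, who also study them numerically.

\begin{theo}\label{theo:hoer}
At every time, ${\rm(\xi HH)}$ satisfies the weak H\"ormander condition of Section \ref{sec:hoerm} on $\calo\times U$.
\end{theo}

The next statement is the main theorem.

\begin{theo}\label{theo:main}
Let $0\le s_1<s_2$. For every $x\in E_5$, the restriction of $P_{s_1,s_2}(x,\cdot)$ to $\calo\times U$ has a Lebesgue density $p_{s_1,s_2}(x,\cdot)$ of class $C^\infty$. The function $p_{s_1,s_2}(x,y)$ and all its derivatives in $y$ are continuous in $(x,y)\in E_5\times(\calo\times U)$.
\end{theo}

In particular the density is continuous in $y$ and lower semi-continuous in $x$, as asserted in HLT.

\subsection{Deterministic trajectories belong to the support}

Let $x=(v,n,m,h,\zeta)\in E_5$, and let $\tilde S$ be a continuous signal with $\zeta+\int_0^s\tilde S(r)\,dr\in U$ for $s\le t$. Write $\mathbb X$ for the solution, started at $x$, of the deterministic system in which the last line of ($\xi$HH) is replaced by $d\xi_s=\tilde S(s)\,ds$.

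\begin{theo}\label{theo:pos}
Let $\vep>0$. For all $x'$ close enough to $x$, the solution $X$ of ${\rm(\xi HH)}$ started at $x'$ at time $0$ satisfies $\PP(\sup_{s\le t}|X_s-\mathbb X_s|\le\vep)>0$.
\end{theo}

If $\mathbb X_t\in\calo\times U$, Theorems \ref{theo:main} and \ref{theo:pos} give points $y$, arbitrarily close to $\mathbb X_t$, such that $p_{0,t}$ is bounded away from zero near $(x,y)$. We do not discuss the corollaries of HLT on positivity at the point $\mathbb X_t$ itself.

\section{Densities for a degenerate inhomogeneous SDE with scalar noise: proof of Theorem \ref{theo:main}}\label{sec:dens}

\subsection{Notation}

Fix $t>0$ and a locally compact set $E\subset\R^d$, with interior $E^\circ$. We study
\begin{equation}\label{eq:sde}
dX_s=b(s,X_s)\,ds+\sigma(X_s)\,dW_s,\qquad 0\le s\le t,
\end{equation}
where $W$ is a real Brownian motion, under two assumptions.
\begin{itemize}
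\item[\bf(A1)] The coefficients are Lipschitz on compact subsets of $[0,t]\times E$, and $C^\infty$ on $[0,t]\times E^\circ$.
\item[\bf(A2)] For every $x\in E$ there is a strong solution $X^x$ which starts at $x$ and stays in $E$.
\end{itemize}
We write $\nabla$ for the Jacobian matrix in the space variable and $[Y,Z]=(\nabla Z)Y-(\nabla Y)Z$ for the Lie bracket. The letters $\lambda,\eta,\ell$ stand for row vectors, and $\osc_Jw=\max_Jw-\min_Jw$.

\subsection{H\"ormander condition}\label{sec:hoerm}

Let $\tilde b=b-\frac12(\nabla\sigma)\sigma$ be the Stratonovich drift. For a vector field $Y(s,y)$ on $[0,t]\times E^\circ$ put
$$
L_1Y=[\sigma,Y],\qquad L_0Y=\partial_sY+[\tilde b,Y].
$$
Give $L_1$ the weight $1$ and $L_0$ the weight $3$, and let $\calb_j$ be the finite set of fields $L_{i_1}\cdots L_{i_l}\sigma$, $l\ge0$, of total weight at most $j$. Thus $\calb_0=\{\sigma\}$. The weights are chosen so that every element of $\calb_j$ other than $\sigma$ has the form
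\begin{equation}\label{eq:weights}
L_1Y\ \text{ with }\ Y\in\calb_{j-1},\qquad\text{or}\qquad L_0Y\ \text{ with }\ Y,\,L_1Y,\,L_1^2Y\in\calb_{j-1}.
\end{equation}
The \emph{weak H\"ormander condition} holds at time $t$ at a point $y\in E^\circ$ if the vectors $Y(t,y)$, $Y\in\bigcup_j\calb_j$, span $\R^d$. Let $\calg$ be the open set of such points.

\begin{theo}\label{theo:gen}
Assume {\bf(A1)} and {\bf(A2)}. For every $x\in E$, the restriction to $\calg$ of the law of $X_t^x$ has a density $p(x,\cdot)$ of class $C^\infty$. The function $p(x,y)$ and all its derivatives in $y$ are continuous on $E\times\calg$.
\end{theo}

This contains Theorem 4 of HLT. Their state space is an increasing union of compact boxes, so it is locally compact and each of its compact subsets lies in one of the boxes. Their assumptions (H1), (H2) and non-explosion therefore give {\bf(A1)} and {\bf(A2)}, and their (H3) implies that their ball $B_R(y_0)$ lies in $\calg$.

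\subsection{Proof of Theorem \ref{theo:gen}}

Fix $\phi\in C_c^\infty(\calg)$ with $0\le\phi\le1$, and put $\hat\nu_x(\lambda)=\EE[\phi(X_t^x)\,e^{i\lambda X_t^x}]$. We shall prove that for every $k$
\begin{equation}\label{eq:decay}
\sup_{x\in E}|\hat\nu_x(\lambda)|=O(|\lambda|^{-k})\qquad\text{as }|\lambda|\to\infty .
\end{equation}
This implies the theorem. Indeed, on any open set where $\phi=1$, the law of $X_t^x$ then has the density
$$
p(x,y)=(2\pi)^{-d}\int e^{-i\lambda y}\,\hat\nu_x(\lambda)\,d\lambda .
$$
The function $\hat\nu_x(\lambda)$ is continuous in $x$, because $X_t^x$ is continuous in probability (Lemma \ref{lem:feller} in the appendix). By dominated convergence, $p$ and all its derivatives in $y$ are jointly continuous. Continuous densities are unique, so those obtained from different $\phi$ fit together on $\calg$.

\paragraph{Step 1. Reduction to an ordinary differential equation.}
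Choose $\chi\in C_c^\infty(\calg)$ with $\chi=1$ on the support of $\phi$, and let $K$ be the support of $\chi$. Multiply $\tilde b$ and $\sigma$ by a function in $C_c^\infty(E^\circ)$ which equals $1$ near $K$. From now on $\tilde b$ and $\sigma$ denote these truncated fields on $\R^d$, while $X=X^x$ is still the solution of (\ref{eq:sde}). The brackets are unchanged near $K$. By compactness there are $j_0$, $c>0$ and $\delta_0\in(0,t\wedge1)$ such that
\begin{equation}\label{eq:span}
\max_{Y\in\calb_{j_0}}|\ell\,Y(s,y)|\ge c\,|\ell|\qquad\text{for all }\ell,\ \ y\in K,\ \ s\in[t-\delta_0,t].
\end{equation}

Let $0<\delta\le\delta_0$ and $I=[t-\delta,t]$. Let $\Omega$ be the space of continuous paths $w:I\to\R$ with $w_{t-\delta}=0$, under the supremum norm $\|\cdot\|$. In what follows, the constants $C$, $C_k$ and those implied by $O(\cdot)$ depend only on $t$, the coefficients, the cutoff functions and the index $k$.

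Let $(\theta_u)_{u\in\R}$ be the flow of $\sigma$, and let $Y^u(s,a)=(\nabla\theta_u(a))^{-1}\,Y(s,\theta_u(a))$ be the pull-back of a field $Y$. The chain rule gives the usual identities
\begin{equation}\label{eq:pull}
\sigma^u=\sigma,\qquad \partial_uY^u=[\sigma,Y]^u,\qquad [Y^u,Z^u]=[Y,Z]^u .
\end{equation}
Fix $\kappa\in C_c^\infty(\R)$ with $\kappa(u)=u$ for $|u|\le2$. For $y\in K$ and $w\in\Omega$ define $\Gamma_y(w)\in\R^d$ by
\begin{equation}\label{eq:ode}
\dot a_s=\tilde b^{\,\kappa(w_s)}(s,a_s),\qquad a_{t-\delta}=y,\qquad \Gamma_y(w)=\theta_{\kappa(w_t)}(a_t).
\end{equation}
All derivatives of $\tilde b^{\,\kappa(u)}(s,a)$ and $\theta_{\kappa(u)}(a)$ in $(u,a)$ are bounded. Hence $a$ depends smoothly on the parameter $w$. Its $k$-th derivative solves a linear equation with bounded coefficients, whose source term is a polynomial in the lower derivatives. By Gronwall's lemma and induction, the Fr\'echet derivatives of $\Gamma_y$ satisfy
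\begin{equation}\label{eq:smooth}
\sup_{w\in\Omega}\|\Gamma_y^{(k)}(w)\|\le C_k,\qquad k\ge1 .
\end{equation}

Now take for $w$ the Brownian motion $B_s=W_s-W_{t-\delta}$. By It\^o's formula, $x_s=\theta_{B_s}(a_s)$ solves $dx_s=\tilde b(s,x_s)\,ds+\sigma(x_s)\circ dB_s$ until $|B|$ reaches $2$. On $K$ this is equation (\ref{eq:sde}). By pathwise uniqueness, $X_t=\Gamma_{X_{t-\delta}}(B)$ almost surely on the event that $\|B\|\le1$ and that $X$ stays in $K$ during $I$.

The It\^o process $\chi(X_s)$ has bounded coefficients, whatever the starting point. By the Burkholder-Davis-Gundy inequality, we have $\osc_I\chi(X)<\frac12$ and $\|B\|\le1$ outside an event of probability at most $C_k\delta^k$. Outside this event there are two cases. If $\chi(X_{t-\delta})\le\frac12$, then $\chi(X_t)<1$ and so $\phi(X_t)=0$. If $\chi(X_{t-\delta})>\frac12$, then $X$ stays in $K$ during $I$. Since $B$ is independent of $X_{t-\delta}$, we obtain
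\begin{equation}\label{eq:local}
\sup_{x\in E}|\hat\nu_x(\lambda)|\le\sup_{y\in K}\Big|\EE\big[\phi(\Gamma_y(B))\,e^{i\lambda\Gamma_y(B)}\big]\Big|+C_k\delta^k .
\end{equation}

\paragraph{Step 2. Integration by parts in one variable.}
Fix $y\in K$ and a unit row vector $\eta$, and define on $\Omega$ the phase and the amplitude
$$
\psi=\eta\,\Gamma_y,\qquad A=\phi\circ\Gamma_y .
$$
By (\ref{eq:smooth}), their derivatives of order $k\ge1$ are bounded by $C_k$. A \emph{direction} is a path $g\in\Omega$ of class $C^1$ with $\int_I\dot g_s^2\,ds=1$. Note that $\|g\|\le1$.

\begin{lem}\label{lem:gauss}
Let $w\in\Omega$, and let $g$ be a direction with $\mu:=\psi'(w)g\ne0$. For $0<\vep\le1$ and $k\ge1$,
$$
\Big|\EE\big[A(w+\vep B)\,e^{i\psi(w+\vep B)/\vep^2}\big]\Big|\le C_k\,(\vep/|\mu|)^k .
$$
\end{lem}

\noindent{\bf Proof.}
The standard normal variable $Z=\int_I\dot g\,dB$ and the process $B^\perp=B-Zg$ are jointly Gaussian and uncorrelated, hence independent. Put $w^z=w+\vep(B^\perp+zg)$ and $R(z)=\vep^{-2}\psi(w^z)-z\mu/\vep$. Conditionally on $B^\perp$, the expectation equals
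$$
\int_\R e^{iz\mu/\vep}\,Q(z)\,dz,\qquad Q(z)=A(w^z)\,e^{iR(z)}\,\frac{e^{-z^2/2}}{\sqrt{2\pi}} .
$$
We have
$$
|R'(z)|=\vep^{-1}\big|(\psi'(w^z)-\psi'(w))g\big|\le C(\|B^\perp\|+|z|),\qquad
|R^{(j)}(z)|\le C_j\,\vep^{j-2}\le C_j\quad(j\ge2).
$$
Therefore $|Q^{(k)}(z)|\le C_k(1+\|B^\perp\|+|z|)^ke^{-z^2/2}$ for every $k$. After $k$ integrations by parts, the integral is bounded by $C_k(\vep/|\mu|)^k(1+\|B^\perp\|)^k$. Take expectations, using $\|B^\perp\|\le\|B\|+|Z|$. \halmos

\paragraph{Step 3. A direction along which the phase moves.}
Call $w\in\Omega$ \emph{typical} if
\begin{equation}\label{eq:typ}
r^{3/5}\le\osc_Jw\le r^{2/5}\qquad\text{for every $r\le\delta$ and every closed interval $J\subset I$ of length $r$.}
\end{equation}

\begin{lem}\label{lem:dir}
Put $N=12^{j_0+1}$. There is $\delta_1\in(0,\delta_0]$, independent of $y$ and $\eta$, such that for $\delta\le\delta_1$ every typical $w$ admits a direction $g$ with $\psi'(w)g\ge\delta^N$.
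\end{lem}

\noindent{\bf Proof.}
Since $\|w\|\le1$, we may drop $\kappa$ from (\ref{eq:ode}) in a neighborhood of $w$. Let $\ell$ solve the adjoint equation
$$
\dot\ell_s=-\ell_s\,\nabla\tilde b^{\,w_s}(s,a_s),\qquad \ell_t=\eta\,\nabla\theta_{w_t}(a_t).
$$
By Gronwall's lemma, $C^{-1}\le|\ell_s|\le C$. For $Y\in\calb_{j_0+3}$, $s\in I$ and $|u|\le1$ put
$$
\Phi_Y(s,u)=\ell_s\,Y^u(s,a_s),\qquad f_Y(s)=\Phi_Y(s,w_s).
$$
The function $\Phi_Y$ and its derivatives $\partial_s\Phi_Y$ and $\partial_u^i\Phi_Y$, $i\le3$, are bounded by $C$. For $Y\in\calb_{j_0}$, (\ref{eq:pull}) gives $\partial_u\Phi_Y=\Phi_{L_1Y}$, $\partial_u^2\Phi_Y=\Phi_{L_1^2Y}$ and
\begin{equation}\label{eq:ds}
\partial_s\Phi_Y(s,u)=\ell_s\big(\partial_sY^u+[\tilde b^{\,w_s},Y^u]\big)(s,a_s)=f_{L_0Y}(s)+O(|u-w_s|).
\end{equation}

We first compute $\psi'(w)$. As $\Phi_\sigma$ does not depend on $u$, the function $f_\sigma$ is $C^1$, with bounded derivative $\dot f_\sigma(s)=-\ell_s[\sigma,\tilde b]^{w_s}(s,a_s)$. The derivative $\hat a$ of $a$ in a direction $g$ solves
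$$
\frac{d}{ds}\hat a_s=\nabla\tilde b^{\,w_s}(s,a_s)\,\hat a_s+[\sigma,\tilde b]^{w_s}(s,a_s)\,g_s,\qquad \hat a_{t-\delta}=0 .
$$
Hence $\frac d{ds}(\ell_s\hat a_s)=-\dot f_\sigma(s)g_s$, and
$$
\psi'(w)g=\ell_t\big(\sigma(a_t)g_t+\hat a_t\big)=f_\sigma(t)g_t-\int_I\dot f_\sigma\,g\,ds=\int_If_\sigma\,\dot g\,ds .
$$
Put
$$
M_{-1}=\|f_\sigma\|_{L^2(I)},\qquad M_j=\max_{Y\in\calb_j}\,\sup_I|f_Y|\quad(0\le j\le j_0).
$$
It suffices to show that $M_{-1}>\delta^N$, for we can then take $\dot g=f_\sigma/M_{-1}$.

We claim that
\begin{equation}\label{eq:rec}
M_j\le C\big(M_{j-1}/r+r^{1/5}\big)\qquad\text{for }0<r\le\delta,\ \ 0\le j\le j_0 .
\end{equation}
Fix $s\in I$ and a closed interval $J\subset I$ of length $r$ containing $s$. For $s'\in J$ put $\Delta=w_{s'}-w_s$, so that $|\Delta|\le r^{2/5}$. We pass from $(s,w_s)$ to $(s,w_{s'})$ by Taylor's formula in $u$, and from there to $(s',w_{s'})$ by integrating (\ref{eq:ds}). Since $f_{L_0Y}$ varies by $O(r^{2/5})$ on $J$, we get for $Y\in\calb_{j_0}$
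\begin{equation}\label{eq:taylor}
f_Y(s')-f_Y(s)=f_{L_1Y}(s)\,\Delta+\tfrac12f_{L_1^2Y}(s)\,\Delta^2+f_{L_0Y}(s)\,(s'-s)+O(r^{6/5}).
\end{equation}
In view of (\ref{eq:weights}), the claim follows from three estimates.
\begin{itemize}
\item[(i)] Some point of $J$ has $|f_\sigma|\le r^{-1/2}M_{-1}$. Hence $|f_\sigma(s)|\le r^{-1/2}M_{-1}+Cr$, which settles $j=0$.
\item[(ii)] Let $Y\in\calb_{j-1}$. By (\ref{eq:typ}) we can choose $s'$ with $|\Delta|\ge\frac12r^{3/5}$. The last three terms of (\ref{eq:taylor}) are $O(r^{4/5})$, so $\frac12r^{3/5}|f_{L_1Y}(s)|\le2M_{j-1}+Cr^{4/5}$.
\item[(iii)] Let $Y,L_1Y,L_1^2Y\in\calb_{j-1}$. Choose $s'$ with $|s'-s|\ge\frac12r$. Then (\ref{eq:taylor}) gives $\frac12r\,|f_{L_0Y}(s)|\le4M_{j-1}+Cr^{6/5}$.
\end{itemize}

Let $\delta$ be so small that $2C\delta^{1/5}\le1$, with $C$ from (\ref{eq:rec}). If $M_{j-1}\le\delta^{12l}$ for some $l\ge1$, the choice $r=\delta^{6l}$ gives $M_j\le2C\delta^{6l/5}\le\delta^l$. So $M_{-1}\le\delta^N$ would lead, in $j_0+1$ steps, to $M_{j_0}\le\delta$. But $f_Y(t-\delta)=\ell_{t-\delta}Y(t-\delta,y)$, and (\ref{eq:span}) shows that $M_{j_0}\ge c/C$. For small $\delta$ this is a contradiction. \halmos

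\paragraph{Step 4. Conclusion.}
For large $|\lambda|$ put
$$
\eta=\lambda/|\lambda|,\qquad \vep=|\lambda|^{-1/2},\qquad \delta=\vep^{1/(N+1)} .
$$
Let $B'$ be an independent copy of $B$, and let $w=\sqrt{1-\vep^2}\,B'$. Then $w+\vep B$ is a Brownian motion, so the expectation in (\ref{eq:local}) equals $\EE[A(w+\vep B)\,e^{i\psi(w+\vep B)/\vep^2}]$. Condition on $w$. If $w$ is typical, Lemmas \ref{lem:gauss} and \ref{lem:dir} bound the conditional expectation by $C_k(\vep/\delta^N)^k=C_k\delta^k$. Otherwise we bound it by $1$; this case has probability at most $C_k\delta^k$ (Lemma \ref{lem:typ} in the appendix). Thus
$$
\sup_{x\in E}|\hat\nu_x(\lambda)|\le C_k\delta^k=C_k|\lambda|^{-k/(2N+2)}\qquad\text{for every }k .
$$
This is (\ref{eq:decay}), and Theorem \ref{theo:gen} is proved. \halmos

\subsection{From Theorem \ref{theo:gen} to Theorem \ref{theo:main}}

After shifting the signal we may take $s_1=0$ and $s_2=t$. The coefficients of ($\xi$HH) are smooth on the open set $E=E_5$, so {\bf(A1)} holds, and there is a unique strong solution up to a lifetime $\vartheta$.

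To check {\bf(A2)} we argue pathwise on $[0,\vartheta\wedge t)$. By assumption, $\xi$ remains in a compact subset of $U$. The function $V-\xi$ has derivative $-F$, and $|F|\le C(1+|v|)$ on the state space, so $V$ is bounded by Gronwall's lemma. The six rates are then bounded along the path by some $\Lambda<\infty$. This gives $\dot n\ge-\Lambda n$ and $\frac d{ds}(1-n)\ge-\Lambda(1-n)$, so $n$ stays away from $0$ and $1$. The same is true of $m$ and $h$. The solution therefore remains in a compact subset of $E_5$, and $\vartheta>t$.

Finally $\calo\times U\subset\calg$ by Theorem \ref{theo:hoer}, and Theorem \ref{theo:gen} applies. \halmos

\section{Proof of Theorem \ref{theo:hoer}.}\label{sec:th1}

Put $e=(1,0,0,0,1)^\top$ and $H=(-F,G_n,G_m,G_h,0)^\top$. Write $Y\equiv Z$ if $Y-Z$ is a scalar function times $e$. Then $\sigma=\varrho(\zeta)e$ and $\tilde b\equiv H$. For every field $Y$ we have $L_1Y\equiv\varrho\,(\partial_v+\partial_\zeta)Y$, so $L_1$ respects the relation $\equiv$. Since $L_0\sigma=-L_1\tilde b$ and $H$ does not depend on $\zeta$, induction on $k\ge1$ gives
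$$
-L_1^{k-1}L_0\sigma\equiv\varrho^k\,\partial_v^kH+\sum_{1\le j<k}c_{kj}(\zeta)\,\partial_v^jH
$$
with scalar functions $c_{kj}$. As $\varrho>0$, the five fields $\sigma$ and $L_1^{k-1}L_0\sigma$, $1\le k\le4$, have at each point the same span as $e,\partial_vH,\dots,\partial_v^4H$. Now $F$ is affine in $v$, and therefore
$$
\det\big(\partial_vH,\partial_v^2H,\partial_v^3H,\partial_v^4H,e\big)=-\partial_vF\cdot D=-(36\,n^4+120\,m^3h+0.3)\,D .
$$
This does not vanish on $\calo\times U$. \halmos

\section{Proof of Theorem \ref{theo:pos}.}\label{sec:th3}

Fix $\zeta_0\in U$. Lamperti's change of variables $\Xi(v,n,m,h,\zeta)=(v-\zeta,\,n,\,m,\,h,\,\int_{\zeta_0}^\zeta du/\varrho(u))$ is a diffeomorphism of $E_5$ onto an open set. By It\^o's formula, $Z=\Xi(X)$ solves an equation with smooth drift and additive noise,
$$
Z_s=\Xi(x')+\int_0^s\beta(r,Z_r)\,dr+W_s\,(0,0,0,0,1)^\top .
$$
The curve $\Xi(\mathbb X)$ satisfies the first four lines of this equation with $x'=x$. It satisfies the fifth once $W$ is replaced by a suitable continuous path $w$ with $w_0=0$; we simply define $w$ by that line. The drift is Lipschitz near this curve. By Gronwall's lemma, $Z$ is uniformly close to $\Xi(\mathbb X)$ as soon as $|x'-x|$ and $\sup_{s\le t}|W_s-w_s|$ are small. Wiener measure charges every uniform neighborhood of $w$, and the theorem follows. \halmos

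\section{Appendix: two routine estimates}

\begin{lem}\label{lem:typ}
For $\frac12\le c\le1$ and $k\ge1$, the path $cB$ fails to be typical with probability at most $C_k\delta^k$.
\end{lem}

\noindent{\bf Proof.}
The variable $\mathcal R=\osc_{[0,1]}W$ has moments of all orders. So has $1/\mathcal R$: considering $j$ consecutive increments, we find $\PP(\mathcal R\le j^{-1/2})\le\PP(|W_1|\le1)^j$. On a fixed interval $J$ of length $l$, $\osc_J(cB)$ has the law of $c\,l^{1/2}\mathcal R$. By Markov's inequality, the bounds
$$
(4l)^{3/5}\le\osc_J(cB)\le\tfrac12(l/2)^{2/5}
$$
fail with probability at most $C_kl^{k+1}$. Hence they hold for all dyadic subintervals of $I$, outside an event of probability at most $\sum_{j\ge0}2^jC_k(2^{-j}\delta)^{k+1}\le2C_k\delta^k$. Any subinterval of $I$ of length $r$ contains a dyadic one of length at least $r/4$, and is covered by at most two adjacent dyadic ones of length at most $2r$. This yields (\ref{eq:typ}). \halmos

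\begin{lem}\label{lem:feller}
Under {\bf(A1)} and {\bf(A2)}, the map $x\mapsto X_t^x$ is continuous in probability on $E$.
\end{lem}

\noindent{\bf Proof.}
Fix $x\in E$ and $\vep>0$. Since $E$ is locally compact, some compact $Q\subset E$ contains the whole path of $X^x$ with probability at least $1-\vep$, and $Q'=\{y\in E:\operatorname{dist}(y,Q)\le\rho\}$ is compact for all small $\rho>0$. Let $x'\in E$ with $|x'-x|<\rho$. Stop both solutions at time $t$, or earlier if $X^x$ leaves $Q$ or if $|X^{x'}-X^x|$ reaches $\rho$. Up to this time $T$ they stay in $Q'$, where the coefficients are Lipschitz. It\^o's isometry and Gronwall's lemma give $\EE|X_T^{x'}-X_T^x|^2\le C_{Q'}|x'-x|^2$. Consequently
$$
\PP(|X_t^{x'}-X_t^x|\ge\rho)\le\vep+C_{Q'}\,\rho^{-2}|x'-x|^2 ,
$$
which proves the lemma. \halmos

\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
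\item De Marco, S. (2011). Smoothness and asymptotic estimates of densities for SDEs with locally smooth coefficients and applications to square root-type diffusions. \emph{Ann. Appl. Probab.} 21.
\item Doss, H. (1977). Liens entre \'equations diff\'erentielles stochastiques et ordinaires. \emph{Ann. Inst. H. Poincar\'e B} 13.
\item Fournier, N., Printems, J. (2010). Absolute continuity for some one-dimensional processes. \emph{Bernoulli} 16.
\item Hairer, M. (2011). On Malliavin's proof of H\"ormander's theorem. \emph{Bull. Sci. Math.} 135. arXiv:1103.1998.
\item Hairer, M., Mattingly, J. C. (2011). A theory of hypoellipticity and unique ergodicity for semilinear stochastic PDEs. \emph{Electron. J. Probab.} 16.
\item Hairer, M., Pillai, N. S. (2013). Regularity of laws and ergodicity of hypoelliptic SDEs driven by rough paths. \emph{Ann. Probab.} 41. arXiv:1104.5218.
\item H\"opfner, R., L\"ocherbach, E., Thieullen, M. (2012). Transition densities for stochastic Hodgkin-Huxley models. arXiv:1207.0195.
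\item H\"opfner, R., L\"ocherbach, E., Thieullen, M. (2014). Strongly degenerate time inhomogeneous SDEs: densities and support properties. Application to a Hodgkin-Huxley system with periodic input. arXiv:1410.0341.
\item H\"opfner, R., L\"ocherbach, E., Thieullen, M. (2015). Ergodicity and limit theorems for degenerate diffusions with time periodic drift. Applications to a stochastic Hodgkin-Huxley model. arXiv:1503.01648.
\item H\"ormander, L. (1967). Hypoelliptic second order differential equations. \emph{Acta Math.} 119.
\item Ichihara, K., Kunita, H. (1974). A classification of the second order degenerate elliptic operators and its probabilistic characterization. \emph{Z. Wahrsch. Verw. Gebiete} 30.
\item Komatsu, T., Takeuchi, A. (2001). Simplified probabilistic approach to the H\"ormander theorem. \emph{Osaka J. Math.} 38.
\item Kusuoka, S., Stroock, D. (1985). Applications of the Malliavin calculus, Part II. \emph{J. Fac. Sci. Univ. Tokyo Sect. IA Math.} 32.
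\item Norris, J. (1986). Simplified Malliavin calculus. \emph{S\'eminaire de Probabilit\'es XX}, Lecture Notes in Math. 1204.
\item Sussmann, H. J. (1978). On the gap between deterministic and stochastic ordinary differential equations. \emph{Ann. Probab.} 6.
\end{list}

\end{document}
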